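\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\LL}{L^\infty_vL^2_h}

\begin{document}
\title[One component and the blow-up rate of the 3D MHD system]{On one velocity component and the blow-up rate of the three-dimensional magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound solutions of the three-dimensional magnetohydrodynamics system in terms of the third components of the velocity, magnetic field and current density, measured in Besov spaces with the scaling of $L^p_t\dot H^{\frac12+\frac2p}$. The bound respects the scaling of the system and contains no exponential. It gives a scaling-invariant blow-up criterion for every finite $p\ge2$ and for an interval of exponents below $2$. It also shows that a Type I bound of any size on these components forces a Type I bound on the whole solution.
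\end{abstract}
\maketitle
\footnote{2020 MSC: 35B44, 35B65, 35Q35, 76W05}

\section{Introduction and statement of results}

Our subject is the magnetohydrodynamics (MHD) system in $\R^3$ with unit viscosity and magnetic diffusivity:
\begin{subequations}\label{mhd}
\begin{align}
&\partial_tu+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi=\Delta u,\\
&\partial_tb+(u\cdot\nabla)b-(b\cdot\nabla)u=\Delta b,\\
&\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)(x,0)=(u_0,b_0)(x).
\end{align}
\end{subequations}
Here $u$ is the velocity, $b$ the magnetic field and $\pi$ the total pressure. We write $u^h\triangleq(u^1,u^2)$ and $\nabla_h\triangleq(\partial_1,\partial_2)$, and we let $d\triangleq\partial_1b^2-\partial_2b^1$ be the third component of the current density. The case $b\equiv0$ is the Navier-Stokes equations (NSE). The map $(u,b)\mapsto\lambda(u,b)(\lambda x,\lambda^2t)$ preserves \eqref{mhd}. A blow-up at time $T^*$ is of Type I if it occurs at the rate suggested by this scaling, $\|(u,b)(t)\|_{L^\infty}^2\le C(T^*-t)^{-1}$.

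Let us review the scaling-invariant criteria that involve one velocity component. For the NSE, the authors in \cite{CZ} proved that $T^*<\infty$ implies
\[
u^3\notin L^p(0,T^*;\dot H^{\frac12+\frac2p})
\]
for $p\in(4,6)$. The range became $(4,\infty)$ in \cite{CZZ} and $[2,\infty)$ in \cite{HLLZ}. The Sobolev space was recently enlarged to $\dot B^{\frac12+\frac2p}_{2,\infty}$, in \cite{LYZ} for $p>2$ and in \cite{GXZ} for $p=2$. We refer to \cite{CGZ} for partial results when $p=\infty$, and to \cite{CW,WWZ} for conditions in Lebesgue and Lorentz spaces.

For the MHD system, Yamazaki \cite{Y} proved that if the initial vorticity and current density lie in $L^{3/2}$ and $T^*<\infty$, then
\begin{equation}\label{yam}
\int_0^{T^*}\|u^3\|^p_{\dot H^{\frac12+\frac2p}}+\|b\|^p_{\dot H^{\frac12+\frac2p}}+\|b\|_{L^{p_1}}^{\frac{2p_1}{p_1-3}}+\|\nabla b\|_{L^{p_2}}^{\frac{2p_2}{2p_2-3}}\,dt=\infty
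\end{equation}
for $p\in(4,6)$, $p_1>9$ and $p_2>\frac92$. The last two terms were removed in \cite{L}, where $p\in(4,\infty)$, and the range was widened in \cite{HZ}. The criterion of \cite{G} involves $u^3,b^3\in L^2_t\dot H^{3/2}$ and a Lebesgue norm of $d$, and that of \cite{CQZ} involves Lorentz norms of $u^3,b^3$.

Two questions motivate this work. The first is whether $p$ may go below $2$. The low frequencies of $u^3$ are then no longer in $L^2_tL^\infty_x$, and they can tilt thin horizontal layers of fluid. The second is whether one component determines the blow-up rate. A Gronwall estimate turns $\|u^3\|^p_{\dot H^{1/2+2/p}}\le M(T^*-t)^{-1}$ into a bound $(T^*-t)^{-CM}$, which is far from Type I when $M$ is large. One-component results on Type I singularities, such as that in \cite{WZ}, assume the Type I bound for the whole velocity.

We answer both questions. Let
\[
A_p(t)\triangleq\|u^3(t)\|_{\dot B^{\frac12+\frac2p}_{2,\infty}}+\|b^3(t)\|_{\dot B^{\frac12+\frac2p}_{2,\infty}}+\|d(t)\|_{\dot B^{-\frac12+\frac2p}_{2,\infty}},
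\]
so that $\int A_p^p\,dt$ is scaling-invariant.

\begin{theorem}\label{main}
There are absolute constants $\delta,C_0>0$, and for each $p\in[\frac2{1+\delta},\infty)$ a constant $\epsilon_p>0$, with the following property. Let $u_0,b_0\in\dot H^{1/2}(\R^3)$ be divergence-free, let $(u,b)\in C([0,T^*);\dot H^{1/2})\cap L^2_{loc}([0,T^*);\dot H^{3/2})$ be the maximal solution of \eqref{mhd}, and let $t_0\in(0,T^*)$. There is $K_0$, depending only on $(u,b)(t_0)$, such that for all $K\ge K_0$ and $T\in(t_0,T^*)$,
\begin{equation}\label{one}
\int_{t_0}^T\min\{K,K^{-\delta}A_p^{p(1+\delta)}\}\,dt\le\epsilon_p
\quad\Longrightarrow\quad
\sup_{[t_0,T]}\|(u,b)\|_{L^\infty}^2\le C_0K.
\end{equation}
Moreover, suppose $T^*<\infty$. Then
\begin{equation}\label{crit}
\liminf_{K\to\infty}\frac1{\log K}\int_{t_0}^{T^*}\min\{K,A_p^p\}\,dt\ge\frac{\delta\epsilon_p}{1+\delta},
\quad\text{so that}\quad\int_{t_0}^{T^*}A_p^p\,dt=\infty.
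\end{equation}
If in addition $A_p(t)^p\le M(T^*-t)^{-1}$ on $(t_0,T^*)$ for some $M$, then
\begin{equation}\label{typeI}
\limsup_{t\uparrow T^*}\,(T^*-t)\|(u,b)(t)\|^2_{L^\infty}\le C_0(\delta\epsilon_p)^{-\frac1\delta}M^{1+\frac1\delta}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Since $A_p\le C\|(u^3,b)\|_{\dot H^{1/2+2/p}}$, \eqref{crit} contains \eqref{yam} and the criterion of \cite{L}. For $b\equiv0$ it contains the criteria of \cite{CZ,CZZ,GXZ,HLLZ,LYZ}. It also shows that $A_p\notin L^{p,r}(t_0,T^*)$ for every $r<\infty$.
\item To our knowledge, the case $p<2$ of \eqref{crit}, and the estimates \eqref{one} and \eqref{typeI} for every $p$, are new even for the NSE.
\item By \eqref{one}, blow-up is excluded by a condition at a single large level $K$. This condition can hold along a sequence $K\to\infty$ for functions that belong to no space $L^r$, $r>0$.
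\item The gain below $p=2$ is very small: our $\delta$ is less than $10^{-6}$. We do not obtain the whole range $1\le p\le\infty$, nor the Serrin condition on $u^3$ in Lebesgue spaces. Unlike \cite{G}, we use that the viscosity equals the diffusivity.
\end{enumerate}
\end{remark}

As in \cite{KZ,CGZ}, we estimate $\|\nabla_h(u,b)\|_{L^2}$. The new step is to read the equation of $u^3$ as a constraint on $u^h$. If $u^3$ is small, then $\det\nabla_hu^h$ is nearly independent of $x_3$, and is therefore small on most horizontal planes. On these planes the stream function nearly solves the degenerate Monge-Amp\`ere equation, whose exact solutions are developable (cf.\ \cite{P}) and cannot be localized. We prove a quantitative form of this rigidity. It shows that the solution is smaller at large scales, by a fixed power, than its horizontal gradient suggests.

Section 2 contains notations and lemmas. The large-scale decay is proved in Section 3 and applied to the energy estimate in Section 4. Section 5 concludes the proof. The local theory and the proofs of two lemmas are in the Appendix.

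\section{Preliminaries}

We write $\|\cdot\|_r$ for the norm of $L^r$, $L^r_h$ for $L^r$ in $(x_1,x_2)$ at fixed $x_3$, and $L^r_v$ for $L^r$ in $x_3$. The mean of $g$ over a horizontal disc $D$ is $(g)_D$. For dyadic $N,n,l>0$, we let $P_N,P^h_n,P^v_l$ be the Littlewood-Paley projections to $|\xi|\sim N$, $|\xi_h|\sim n$, $|\xi_3|\sim l$. The corresponding smooth cut-offs are $P_{\le N}$, $P_{>N}$ and so on, and $\|g\|_{\dot B^s_{2,\infty}}\triangleq\sup_NN^s\|P_Ng\|_2$. Bernstein's inequalities (cf.\ \cite{BCD}) are used freely.

The Els\"asser fields $z_\pm\triangleq u\pm b$ satisfy
\begin{equation}\label{els}
(\partial_t+z_\mp\cdot\nabla-\Delta)z_\pm=-\nabla\pi.
\end{equation}
We set $z\triangleq(z_+,z_-)$, $z^3\triangleq(z^3_+,z^3_-)$ and
\begin{gather*}
X\triangleq\|\nabla_hz\|_2^2,\quad Y\triangleq\|\nabla\nabla_hz\|_2^2,\quad W\triangleq(\nabla u^3,\nabla b^3,\nabla_hb^h),\quad J\triangleq\det\nabla_hu^h,\\
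s\triangleq\tfrac12+\tfrac2p\in(\tfrac12,\tfrac32+\delta],\qquad q\triangleq p(1+\delta)\ge2,\qquad a\triangleq A_p.
\end{gather*}
Incompressibility gives $|W|\le C|\nabla_hz|$. Since $\nabla_hb^h$ is determined by $d$ and $\partial_3b^3$,
\begin{equation}\label{WN}
\|P_NW\|_2\le C\min\{N^{1-s}a,\ X^{1/2},\ N^{-1}Y^{1/2}\}.
\end{equation}

Until the end of Section 4, $z$ is a solution on $[0,T]$ which belongs to $C^1([0,T];\dot H^k)$ for all $k\ge\frac12$ and satisfies
\begin{subequations}\label{H}
\begin{align}
&\|z(0)\|_4+\|z(0)\|_{W^{2,\infty}}+\|\nabla_hz(0)\|_2\le\tfrac12,\label{H0}\\
&X(t)+\int_0^tY\,dt'\le1\ \text{ for }t\in[0,T],\qquad\int_0^T\min\{1,a\}^q\,dt\le1.\label{H1}
\end{align}
\end{subequations}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending at most on $\delta$, and $A\lesssim_pB$ if $C$ also depends on $p$. Given a time scale $\tau\ge2$, we write $A\lessapprox B$ if $A\lesssim\tau^{c\delta}B$ with a numerical constant $c$ independent of $\delta$. In particular $\log\tau\lessapprox1$. Let
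\[
\kappa=\kappa(\tau)\triangleq\tau^{1/12000},\qquad\gamma\triangleq1/240000.
\]
Only finitely many constants $c$ occur. We fix $\delta\in(0,\gamma/10]$ so small that $\tau^{c\delta}\le\kappa^{1/100}$ for all of them.

Next we record the structure of the nonlinear term $F\triangleq(u\cdot\nabla)u-(b\cdot\nabla)b$. By $O(zW)$ we mean a constant-coefficient bilinear expression in $z$ and $W$. Then $F^3=O(zW)$ and
\[
F^h=(u^h\cdot\nabla_h)u^h-u^h\dv_hu^h+G_1+\partial_3S,\qquad S\triangleq u^3u^h-b^3b^h,
\]
where $G_1\triangleq-2u^h\partial_3u^3-(b^h\cdot\nabla_h)b^h+b^h\partial_3b^3=O(zW)$. Hence
\[
\dv_hF^h=-2J+\dv_h(G_1+\partial_3S).
\]
We have $-\Delta\pi=\dv F$, $\dv_hS=O(zW)$ and $\Delta(\partial_t-\Delta)u^3=-\Delta_hF^3+\partial_3\dv_hF^h$. Therefore
\begin{align}
&\Delta\pi=2J+\dv G_2,\qquad G_2=O(zW),\label{pres}\\
&2\partial_3J=-\Delta(\partial_t-\Delta)u^3-\Delta_hF^3+\partial_3\dv_h(G_1+\partial_3S).\label{Jeq}
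\end{align}
As $J=\partial_1(u^1\partial_2u^2)-\partial_2(u^1\partial_1u^2)$ and $X\le1$, \eqref{pres} implies
\begin{equation}\label{pres2}
\|\nabla\pi\|_2\lesssim\|z\|_\infty.
\end{equation}

Let $U_\pm(t,t')$ be the solution operator of $\partial_t+z_\mp\cdot\nabla-\Delta$. It preserves positivity and is a contraction on every $L^r$, because the drift is smooth, bounded and divergence-free. Suppose that $\Phi\ge0$ is bounded and $(\partial_t+z_\mp\cdot\nabla-\Delta)\Phi\ge-g_0$ on $[t_1,t]$, where $g_0\ge0$. Duhamel's formula for $z_\pm$ and for $\Phi$ gives
\begin{equation}\label{comp}
|z_\pm(t)|\le\Phi(t)+U_\pm(t,t_1)(|z|-\Phi)_+(t_1)+\int_{t_1}^tU_\pm(t,t')(|\nabla\pi|+g_0)\,dt'.
\end{equation}

The next two lemmas are proved in the Appendix. The first is an inequality of Brezis-Gallou\"et type \cite{BG} on each horizontal plane. It rests on the following consequence of Poincar\'e's inequality, for concentric discs of radii $r\le R$:
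\begin{equation}\label{poin}
|(g)_{D_r}-(g)_{D_R}|\lesssim\log(2R/r)\|\nabla_hg\|_{L^2_h}.
\end{equation}

\begin{lemma}\label{BGl}
Let $\|g\|_9+\|g\|_{W^{2,\infty}}\le B$ with $B\ge2$. For $\epsilon\in(0,1]$ and $k=0,1$,
\[
|\partial_3^kg(x)|\le C\log(B/\epsilon)\|\nabla_h\partial_3^kg(\cdot,x_3)\|_{L^2_h}+\epsilon.
\]
\end{lemma}

The second is the rigidity estimate.

\begin{lemma}\label{rig}
Let $v:\R^2\to\R^2$ be smooth and tend to zero at infinity, and let $\det\nabla v=J_0+J_1+\dv H$ with $J_0,J_1,H$ smooth. Suppose that $f,m,k\ge0$ and $R>0$ satisfy
\begin{gather*}
\|\nabla v\|_2^2+R^2\|J_0\|_\infty\le f^2,\\
\|\dv v\|_2^2+\|H\|_2+\|J_1\|_1+R^{-2}\|(|v|-k)_+\|_2^2\le m^2.
\end{gather*}
Then for every $\rho\in(0,1]$ and every disc $D$ of radius $r\le R$,
\[
(|v|)_D\lesssim k+(\rho f+\rho^{-2}m)\log(2R/r).
\]
\end{lemma}

Given an interval $I\subset[0,T]$ of length $\tau\ge2$, we write
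\[
\langle g\rangle_r\triangleq\Big(\frac1\tau\int_I|g|^rdt\Big)^{1/r},\qquad g_{lo}\triangleq P_{\le\tau^{-1/2}}\,g,\qquad g_{hi}\triangleq g-g_{lo}.
\]
Thus $\langle Y\rangle_1\le\tau^{-1}$. In Section 3 the assumption on $a$ enters only through the next lemma.

\begin{lemma}\label{av}
For every such interval,
\begin{gather*}
\langle\|W_{lo}\|_{\LL}+\|z^3_{lo}\|_\infty\rangle_2\lesssim\tau^{-\frac12+2\delta},\\
\langle\|W_{hi}\|_2\rangle_2\lessapprox\tau^{-\frac16},\qquad\langle\|W_{hi}\|_{\LL}\rangle_2\lessapprox\tau^{-\frac13},\\
\langle\|z^3_{hi}\|_2\rangle_2\lessapprox\tau^{\frac14},\qquad\langle\|z^3_{hi}\|_{\LL}\rangle_2\lessapprox1.
\end{gather*}
\end{lemma}

\begin{proof}
Let $w_N\triangleq\langle\|P_NW\|_2\rangle_2$. The set $\{a>1\}$ has measure at most $1$, and $q\ge2$. So \eqref{WN} and \eqref{H1} give
\[
w_N\lesssim N^{1-s}\tau^{-\frac1q}+\tau^{-\frac12}=N^{\frac12}(N^2\tau)^{-\frac1q}N^{-\frac{2\delta}q}+\tau^{-\frac12}.
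\]
For $N\ge\tau^{-1}$ this is $\lesssim\tau^\delta(N^{1/2}+(N\tau)^{-1/2})$. Together with the other two bounds in \eqref{WN}, we obtain
\[
w_N\lesssim\begin{cases}\min\{1,\tau^\delta(N\tau)^{-1/2}\}&\text{if }N\lesssim\tau^{-1/2},\\ \min\{\tau^\delta N^{1/2},N^{-1}\tau^{-1/2}\}&\text{if }N\gtrsim\tau^{-1/2}.\end{cases}
\]
The first quantity in the lemma is bounded by $\sum N^{1/2}w_N$ over the first range. The other four are bounded by $\sum N^\alpha w_N$ over the second range, with $\alpha=0,\frac12,-1,-\frac12$ respectively. Summing completes the proof.
\end{proof}

\section{Three Propositions}

We use the functions $f(x_3,t)\triangleq\|\nabla_hz\|_{L^2_h}$ and $y(x_3,t)\triangleq\|\partial_3\nabla_hz\|_{L^2_h}$. Since $|\partial_3f|\le y$,
\begin{equation}\label{fy}
\|f\|_{L^2_v}\le1,\qquad\|y\|_{L^2_v}\le Y^{1/2},\qquad\|f\|_{L^\infty_v}\le Y^{1/4}.
\end{equation}

\begin{proposition}\label{P1}
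Under \eqref{H}, $\sup_{[0,T]}(\|z\|_9+\|z\|_{W^{2,\infty}})\lesssim1$.
\end{proposition}

\begin{proof}
Let $B\triangleq2+\sup_{[0,T]}(\|z\|_9+\|z\|_\infty)<\infty$. By \eqref{smooth} in the Appendix, $\|z\|_{W^{2,\infty}}\lesssim B^3$, so it suffices to bound $B$. Lemma \ref{BGl} and \eqref{fy} give
\begin{equation}\label{sup}
\|z(t)\|_\infty\lesssim\log(B\tau)Y(t)^{1/4}+\tau^{-1}\qquad\text{for all }\tau\ge1.
\end{equation}

Fix $t$ and $\tau\ge1$. If $t\ge\tau$, choose $t_1\in[t-\tau,t]$ with $Y(t_1)\le\tau^{-1}$. Otherwise let $t_1=0$, and note that $|z(0)|\le\tau^{-1/4}+\tau^{1/4}|z(0)|^2$. In both cases \eqref{pres2} and \eqref{sup} give $\int_{t_1}^t\|\nabla\pi\|_2\lesssim\tau^{3/4}\log(B\tau)$. Hence \eqref{comp} with constant $\Phi$ yields
\[
\big\|\big(|z(t)|-C\tau^{-\frac14}\log(B\tau)\big)_+\big\|_2\lesssim\tau^{\frac34}\log(B\tau).
\]
So the set where $|z(t)|>2C\tau^{-1/4}\log(B\tau)$ has measure $\lesssim\tau^2$. We sum over $\tau=2^j$, $j\ge0$, and use $\frac94>2$ to obtain
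\[
\|z(t)\|_9\lesssim\log B+\|z(t)\|_\infty.
\]

Now take $\tau=1$. By \eqref{duh}, H\"older's inequality and \eqref{sup},
\begin{align*}
\|z(t)\|_\infty&\lesssim\log B+\int_{t_1}^t(t-t')^{-\frac12}\|z\|_\infty^2dt'\\
&\lesssim\log B+\Big(B^2\int_{t_1}^t\|z\|_\infty^4dt'\Big)^{\frac13}\lesssim B^{\frac23}(\log B)^{\frac43}.
\end{align*}
Thus $B\lesssim B^{2/3}(\log B)^{4/3}$, which gives $B\lesssim1$.
\end{proof}

From now on we use Lemma \ref{BGl} in the form
\begin{equation}\label{ptw}
|z|\le C(\log\tau)f+\tau^{-2},\qquad|\partial_3z|\le C(\log\tau)y+\tau^{-2}\qquad(\tau\ge2).
\end{equation}
Let $\Pi_{n,l}\triangleq n^{-1}\|P^h_nP^v_lJ\|_2$. Because $\|J\|_1\le1$,
\begin{equation}\label{triv}
\Pi_{n,l}\lesssim l^{1/2}.
\end{equation}
The equation of $u^3$ improves this bound on average in time.

\begin{proposition}\label{P2}
Under \eqref{H}, let $I\subset[0,T]$ have length $\tau\ge2$, and let $N_0\triangleq\kappa\tau^{-1/2}$. If $\tau^{-3/4}\le n\le4N_0$ and $l\le4N_0$, then
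\begin{equation}\label{Jest}
\langle\Pi_{n,l}\rangle_1\lessapprox\kappa^4\Big(\tau^{-\frac14}n^{\frac16}+\tau^{-\frac12}\frac ln\Big).
\end{equation}
Moreover, $\nabla\pi=g_1+g_2$ on $I$, where
\begin{equation}\label{force}
\int_I\|g_1\|_1dt\lesssim\tau^{1.51},\qquad\int_I\|g_2\|_2dt\lessapprox\tau^{\frac23}\kappa^{-16}.
\end{equation}
\end{proposition}

\begin{proof}
If $l\le\tau^{-1/2}n^{1/3}$, then \eqref{Jest} follows from \eqref{triv}. So we assume the opposite. With $N\triangleq\max\{n,l\}$, we then have
\begin{equation}\label{range}
l\ge\tau^{-3/4},\qquad N/l\le n^{2/3}\tau^{1/2}.
\end{equation}
Write $P\triangleq P^h_nP^v_l$.

We first estimate the terms on the right side of \eqref{Jeq}. By \eqref{fy} and \eqref{ptw}, $\langle\|z\|_\infty\rangle_2\lessapprox\tau^{-1/4}$ and
\[
\|zW_{lo}\|_2\lessapprox\|W_{lo}\|_{\LL}+\tau^{-2},\qquad\|P^v_l(zW_{hi})\|_2\lessapprox l^{\frac12}\|W_{hi}\|_2+\tau^{-2}.
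\]
For the second bound we placed $fW_{hi}$ in $L^1_vL^2_h$. Hence Lemma \ref{av} gives, for any $G=O(zW)$,
\begin{equation}\label{G}
\langle\|G\|_2\rangle_1\lessapprox\tau^{-\frac5{12}},\qquad\langle\|PG\|_2\rangle_1\lessapprox\tau^{-\frac12}+l^{\frac12}\tau^{-\frac16}.
\end{equation}
In the same way $\langle\|z^3_{hi}z\|_2\rangle_1\lessapprox1$ and $\langle\|\nabla_h(z^3_{lo}z)\|_2\rangle_1\lessapprox\tau^{-1/2}$. These bounds, and the bound for $w_N$ in the proof of Lemma \ref{av}, give
\begin{equation}\label{S}
\langle\|PS\|_2\rangle_1\lessapprox\kappa\tau^{-\frac12}n^{-1},\qquad\langle\|Pu^3\|_2\rangle_1\lessapprox\kappa\tau^{-\frac12}N^{-\frac32}.
\end{equation}

Next we estimate $\partial_tPJ$. Let $\psi=P\psi_0$ with $\|\psi_0\|_2=1$, so that
\[
\|\psi\|_\infty+\|\nabla_h\psi\|_{\LL}+n^{-1}\|\nabla_h\psi\|_\infty+N_0^{-1}\|\nabla\psi\|_\infty\lesssim nl^{1/2}.
\]
We insert $\partial_tu^h=\Delta u^h-\nabla_h\pi-F^h$ in $\int\psi\,\partial_tJ$. In the viscous term we integrate by parts once. In the other terms the Jacobian structure lets us move the horizontal derivative onto $\psi$. This gives
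\begin{align*}
\Big|\int\psi\,\partial_tJ\Big|\lesssim{}&Y\|\psi\|_\infty+Y^{\frac12}\|\nabla\psi\|_\infty\\
&+\int\big(|\nabla\pi|+|z||\nabla_hz|+|z^3||\partial_3z|\big)|\nabla_hz||\nabla_h\psi|.
\end{align*}
By \eqref{pres2}, \eqref{fy} and \eqref{ptw},
\[
\frac{\|\partial_tPJ\|_2}n\lessapprox l^{\frac12}\Big[Y+N_0Y^{\frac12}+n\|z\|_\infty+Y^{\frac12}\big(n\|z^3_{hi}\|_{\LL}+\|z^3_{lo}\|_\infty\big)\Big]+\tau^{-2}.
\]
Since $n,l\ge\tau^{-3/4}$, Lemma \ref{av} yields
\begin{equation}\label{dtJ}
\langle n^{-1}\|\partial_tPJ\|_2\rangle_1\lessapprox\kappa\,l^{\frac12}n\tau^{-\frac14}.
\end{equation}

Let $0<\theta\le\tau/2$. For $t\in I$, let $I_t$ be $[t,t+\theta]$ or $[t-\theta,t]$, according as $t$ lies in the first or second half of $I$. The difference between $PJ(t)$ and its mean over $I_t$ is controlled by \eqref{dtJ}. The mean is controlled by \eqref{Jeq}, in which the mean of $\partial_tu^3$ is a difference quotient. Using \eqref{G}, \eqref{S} and $N^2\lesssim\kappa^2/\theta$, we obtain
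\begin{equation}\label{bal}
\langle\Pi_{n,l}\rangle_1\lessapprox\kappa^3\Big(\theta\,l^{\frac12}n\tau^{-\frac14}+\frac{N^{1/2}}{\theta\,nl\,\tau^{1/2}}\Big)+\frac Nl\big(\tau^{-\frac12}+l^{\frac12}\tau^{-\frac16}\big)+\kappa\tau^{-\frac12}\frac ln.
\end{equation}
We choose $\theta$ to balance the two terms in the first bracket, or $\theta=\tau/2$ if that is smaller. By \eqref{range}, this bracket is then
\[
\lesssim\tau^{-\frac38}(N/l)^{\frac14}+\tau^{-\frac32}\min\{n,l\}^{-\frac32}\lesssim\tau^{-\frac14}n^{\frac16}.
\]
Also by \eqref{range}, the second term of \eqref{bal} is at most $n^{2/3}+N^{1/2}n^{1/3}\tau^{1/12}$. This is $\lesssim\kappa\tau^{-1/4}n^{1/6}$, because $n\le N\le4\kappa\tau^{-1/2}$. Thus \eqref{Jest} holds.

Finally, let $N_1\triangleq\tau^{-0.51}$. In view of \eqref{pres} we set
\[
g_1\triangleq2\nabla\Delta^{-1}P_{>N_1}J,\qquad g_2\triangleq2\nabla\Delta^{-1}P_{\le N_1}J+\nabla\Delta^{-1}\dv G_2.
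\]
Then $\|g_1\|_1\lesssim N_1^{-1}$ and
\[
\|g_2\|_2\lesssim\|G_2\|_2+\sum_{n,l\le4N_1}\frac n{\max\{n,l\}}\Pi_{n,l}.
\]
By \eqref{triv}, the terms with $\min\{n,l\}<\tau^{-3/4}$ contribute $\lessapprox\tau^{-3/8}$. To the $O(\log^2\tau)$ other terms we apply \eqref{Jest}. With \eqref{G} this gives
\[
\langle\|g_2\|_2\rangle_1\lessapprox\kappa^4\tau^{-\frac14}N_1^{\frac16}=\kappa^4\tau^{-\frac13-\frac1{600}}=\kappa^{-16}\tau^{-\frac13},
\]
which proves \eqref{force}.
\end{proof}

A bump of diameter $\lambda$ with $X=1$ has $L^2$-norm of order $\lambda$. The next proposition excludes such bumps for large $\lambda$.

\begin{proposition}\label{P3}
Under \eqref{H}, $\|z(t)\|_{L^2(Q)}\lesssim\lambda^{1-\gamma}$ for every $t\in[0,T]$ and every cube $Q$ of side $\lambda\ge1$.
\end{proposition}

\begin{proof}
Let $\tau\ge\tau_0$, where $\tau_0$ is a large constant depending only on $\delta$. Define
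\[
R\triangleq\tau^{\frac23},\qquad\lambda\triangleq R\kappa^{-12},\qquad L\triangleq\tau^{\frac12+2\delta},\qquad[\phi]\triangleq\sup_{c\in\R}\|\phi\|_{L^2(c,c+\lambda)}.
\]
We call a function $\phi(x_3)\ge0$ \emph{admissible} if $|\phi'|\le\phi/L$ and $|\phi''|\le\phi/L^2$. Let $\mathcal P(\tau)$ be the assertion that for every $t\in[0,T]$ there is an admissible $\phi$ with
\begin{equation}\label{claim}
[\phi]\le\kappa^{-1/20},\qquad\|(|z(t)|-\phi)_+\|_2\le\lambda/\kappa.
\end{equation}
It implies $\|z(t)\|_{L^2(Q)}\lesssim\lambda\kappa^{-1/20}\le\lambda^{1-\gamma}$ for cubes of side $\lambda$. Cubes of bounded size are covered by Proposition \ref{P1}. So it suffices to prove $\mathcal P(\tau)$ for all $\tau\ge\tau_0$, and we do so by downward induction.

\smallskip
\emph{Step 1: propagation.} Suppose that $0\le t-t_1\le\tau$ and
\begin{equation}\label{start}
|z(t_1)|\le\phi_0+E_0,\quad\phi_0\text{ admissible},\quad[\phi_0]\le1,\quad\|E_0\|_2\le\lambda\kappa^{-2}.
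\end{equation}
We claim that $\|(|z(t)|-C_1\phi_0)_+\|_2\le\lambda/\kappa$ for a constant $C_1\ge1$.

We apply Lemma \ref{av} and \eqref{force} to the interval $[t_1,t]$, with its own length. The resulting bounds increase with the length. Hence \eqref{force} holds on $[t_1,t]$ with the present $\tau$, and
\[
\int_{t_1}^t\|z^3_{lo}\|_\infty dt'\lesssim L,\qquad\int_{t_1}^t\|z^3_{hi}\|_2dt'\lessapprox\tau^{\frac54}.
\]
If $t-t_1<2$, we instead take $z^3_{hi}=0$ and $g_1=0$, and use Proposition \ref{P1} and \eqref{pres2}. Let
\[
\Phi(x_3,t')\triangleq\phi_0(x_3)\exp\int_{t_1}^{t'}\big(L^{-1}\|z^3_{lo}\|_\infty+L^{-2}\big)dt''.
\]
Then $\Phi\lesssim\phi_0\lesssim L^{-1/2}[\phi_0]\le\tau^{-1/4}$ and $(\partial_t+z_\mp\cdot\nabla-\Delta)\Phi\ge-L^{-1}|z^3_{hi}|\Phi$. By \eqref{comp}, $|z(t)|\le C_1\phi_0+E_1+E_2$ with $E_1,E_2\ge0$ and
\[
\|E_1\|_1\lesssim\tau^{1.51},\qquad\|E_2\|_2\lessapprox\lambda\kappa^{-2}+R\kappa^{-16}+\tau^{\frac12}\lesssim\lambda\kappa^{-2}.
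\]
Moreover $(|z(t)|-C_1\phi_0)_+\le\min\{E_1,|z(t)|\}+E_2$, and Proposition \ref{P1} gives
\[
\|\min\{E_1,|z|\}\|_2\le\|E_1\|_1^{\frac7{16}}\|z\|_9^{\frac9{16}}\lesssim\tau^{0.661}\le\lambda\kappa^{-2}.
\]
The claim follows if $\tau_0$ is large.

\smallskip
\emph{Step 2: the case $t\le\tau$.} Take $t_1=0$, $\phi_0\equiv\kappa^2/\lambda$ and $E_0=\lambda\kappa^{-2}|z(0)|^2$. Then \eqref{start} holds by \eqref{H0}, and $[\phi_0]=\kappa^2\lambda^{-1/2}$. So Step 1 gives \eqref{claim}. In particular, $\mathcal P(\tau)$ holds when $\tau\ge\max\{T,\tau_0\}$.

\smallskip
\emph{Step 3: $\mathcal P(\kappa\tau)$ implies $\mathcal P(\tau)$.} By Step 2 we may assume $t>\tau$. On $I=[t-\tau,t]$ we write $J=J_0+J_1+\dv_hH$, where
\[
J_0\triangleq P^h_{\le1/R}J,\quad J_1\triangleq P^h_{>1/R}P_{>N_0}J,\quad H\triangleq\nabla_h\Delta_h^{-1}P^h_{>1/R}P_{\le N_0}J.
\]
We have $\|J_0\|_{L^\infty_h}\lesssim R^{-2}f^2$ and $\|J_1\|_1\lesssim N_0^{-1}\|\nabla J\|_1\lesssim N_0^{-1}Y^{1/2}$. Summing \eqref{Jest} over $R^{-1}\lesssim n\le4N_0$ and $\tau^{-3/4}\le l\le4N_0$, and \eqref{triv} over the smaller $l$, gives $\langle\|H\|_2\rangle_1\lessapprox\kappa^5\tau^{-1/3}$. By Lemma \ref{av} and Chebyshev's inequality, there is $t_1\in I$ at which
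\begin{equation}\label{good}
Y\lesssim\tau^{-1},\qquad\|W\|_{\LL}\lessapprox\tau^{-\frac13},\qquad\|H\|_2\lessapprox\kappa^5\tau^{-\frac13}.
\end{equation}
All functions below are evaluated at $t_1$.

Let $\phi_1$ be the function given by $\mathcal P(\kappa\tau)$ at time $t_1$, and let $E\triangleq(|z|-\phi_1)_+$. Since $L$ and $\lambda$ increase with $\tau$, $\phi_1$ is admissible and
\begin{equation}\label{old}
[\phi_1]\le\kappa^{-\frac1{20}-\gamma},\qquad\|E\|_2\le\kappa\lambda=R\kappa^{-11}.
\end{equation}
Define $m(x_3)\ge0$ by
\[
m^2\triangleq\|W\|^2_{L^2_h}+\|H\|_{L^2_h}+\|J_1\|_{L^1_h}+R^{-2}\|E\|_{L^2_h}^2.
\]
By \eqref{good} and \eqref{old},
\[
[m]^2\lessapprox\lambda\tau^{-\frac23}+\lambda^{\frac12}\kappa^5\tau^{-\frac13}+\kappa^{-1}+\kappa^{-22}\lesssim\kappa^{-1}.
\]

Let $\Xi(x_3)$ be the supremum of $(|z|)_D$ over the discs $D$ of radius $r\triangleq\lambda\kappa^{-2}$ at height $x_3$. We apply Lemma \ref{rig} to $u^h(\cdot,x_3)$ with $k=\phi_1(x_3)$ and $\rho=\kappa^{-1/6}$. To $|(u^3,b)|$ we apply \eqref{poin}: its horizontal gradient is bounded by $|W|$, and its mean over a disc of radius $R$ by $\phi_1+m$. Together these give
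\[
\Xi\le C_2\phi_1+C(\log\tau)\big(\kappa^{-\frac16}f+\kappa^{\frac13}m\big).
\]
Hence $g\triangleq(\Xi-C_2\phi_1)_+$ satisfies $[g]\lessapprox\kappa^{-1/6}$. The function $\Xi$ is Lipschitz, with $|\Xi'|\le\|\partial_3z\|_{L^\infty_h}$. So \eqref{ptw} and \eqref{good} give $[g']\lessapprox\tau^{-1/2}$.

We now majorize $g$ by an admissible function. Let $\omega(x_3)\triangleq L^{-1}e^{-\sqrt{1+(x_3/L)^2}}$, which is admissible, and let
\[
\phi_2\triangleq C\big(\omega*(g^2+L|gg'|)\big)^{1/2}.
\]
Then $\phi_2$ is admissible. For $C$ large, $g\le\phi_2$ by the fundamental theorem of calculus on intervals of length $L$. Since $L\le\lambda$,
\[
[\phi_2]^2\lesssim[g]^2+L[g][g']\lessapprox\kappa^{-\frac16}.
\]
Put $\phi_0\triangleq C_2\phi_1+\phi_2\ge\Xi$. By \eqref{old}, $[C_1\phi_0]\le\kappa^{-1/20}$ if $\tau_0$ is large. The difference between $|z(x)|$ and the mean of $|z|$ over the horizontal disc of radius $r$ centered at $x$ has $L^2(\R^3)$-norm at most $rX^{1/2}\le\lambda\kappa^{-2}$. Thus \eqref{start} holds, and Step 1 gives \eqref{claim} with $\phi=C_1\phi_0$.

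Starting from any $\tau\ge\tau_0$, the iterates of $\tau\mapsto\kappa(\tau)\tau$ eventually exceed $T$. So Steps 2 and 3 complete the proof.
\end{proof}

\section{Blow-up criterion}

Proposition \ref{P3} lets us close the energy estimate with the exponent $q$, which is larger than the exponent $p$ given by scaling.

\begin{proposition}\label{P4}
Under \eqref{H}, $\frac d{dt}X+Y\lesssim_p\min\{1,a\}^q$ on $[0,T]$.
\end{proposition}

\begin{proof}
From \eqref{els},
\[
\frac12\frac d{dt}X+Y=\mathcal T\triangleq-\sum_\pm\sum_{i=1}^2\int(\partial_iz_\mp\cdot\nabla)z_\pm\cdot\partial_iz_\pm.
\]
Integration by parts and Proposition \ref{P1} give $|\mathcal T|\le C_3Y^{1/2}$. This proves the claim if $a\ge1$, if $Y=0$, or if $Y^{1/2}\ge2C_3$. So we assume $a\le1$ and $\sigma\triangleq Y^{1/2}/(2C_3)\in(0,1)$.

By the Cayley-Hamilton theorem,
\[
\sum_{i,j,k=1}^2\partial_iu^j\partial_ju^k\partial_iu^k=-\partial_3u^3\big(|\nabla_hu^h|^2-J\big).
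\]
Hence $\mathcal T$ is a linear combination of integrals of the forms
\begin{equation}\label{forms}
\int W\,\nabla_hz\,\nabla_hz,\qquad\int\nabla_hz^3\,\partial_3z\,\nabla_hz.
\end{equation}
We write $\mathcal T=\sum_N\mathcal T_N$, where $\mathcal T_N$ has $P_N$ applied to the first factor.

Let $N\le1$, and let $V$ have frequencies of size $N$. Then $|V|^2\lesssim k_N*|V|^2$, where $k_N(x)\triangleq N^3(1+N|x|)^{-4}$. Proposition \ref{P3} gives $\|k_N*|z|^2\|_\infty\lesssim N^{1+2\gamma}$, and therefore $\|Vz\|_2\lesssim N^{\frac12+\gamma}\|V\|_2$. In \eqref{forms} we integrate by parts to remove the derivative from the second factor. By \eqref{WN},
\begin{equation}\label{low}
|\mathcal T_N|\lesssim\sigma\|z\,P_NW\|_2+\|z\,\nabla P_NW\|_2\lesssim aN^{\frac32-s+\gamma}(\sigma+N).
\end{equation}

Now let $N\ge\sigma$. In the first form in \eqref{forms} we write $P_NW=\dv\nabla\Delta^{-1}P_NW$ and integrate by parts. In the second we move $\nabla_h$ off $P_Nz^3$. We use $\|\nabla_hz\|_6\lesssim\sigma$, and \eqref{ptw} with $\tau=2/\sigma$, to obtain
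\begin{align}
|\mathcal T_N|&\lesssim\sigma^2N^{-1}\|P_NW\|_3+\sigma\|P_Nz^3\,\partial_3z\|_2\nonumber\\
&\lesssim\sigma^2\Big(N^{-1}\|P_NW\|_3+\log(2/\sigma)\|P_Nz^3\|_{\LL}+\sigma\|P_Nz^3\|_2\Big)\nonumber\\
&\lesssim aN^{\frac12-s}\sigma^2\log(2/\sigma).\label{high}
\end{align}

We sum \eqref{low} over $N\le\sigma^{1-\gamma/8}$. This sum converges because $s\le\frac32+\delta<\frac32+\gamma$, which is the point that allows $p<2$. We sum \eqref{high} over the remaining $N$. Since $\frac52-s=2-\frac2p$,
\[
|\mathcal T|\lesssim_pa\,\sigma^{2-\frac2p}\big(\sigma^{\frac\gamma2}+\sigma^{\frac\gamma{4p}}\log(2/\sigma)\big).
\]
Finally $\frac2p-\frac2q=\frac{2\delta}q\le\frac\gamma{5p}$, so that $|\mathcal T|\lesssim_paY^{1-1/q}$. Young's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Consider the rescaled solution
\[
\tilde z(x,t)\triangleq K^{-\frac12}z(K^{-\frac12}x,t_0+K^{-1}t),\qquad0\le t\le\tilde T\triangleq K(T-t_0).
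\]
Each norm of $\tilde z(0)$ in \eqref{H0} tends to zero as $K\to\infty$. We choose $K_0$ so that \eqref{H0} holds for $K\ge K_0$. Let $X,Y,a$ now refer to $\tilde z$. The hypothesis of \eqref{one} becomes
\[
\int_0^{\tilde T}\min\{1,a\}^qdt\lesssim_p\epsilon_p.
\]
If $\epsilon_p$ is small, the second condition in \eqref{H1} holds. As long as the first condition holds, Proposition \ref{P4} gives
\[
X(t)+\int_0^tY\,dt'\le\tfrac14+C(p)\epsilon_p\le\tfrac12.
\]
By continuity, \eqref{H1} holds on all of $[0,\tilde T]$. Proposition \ref{P1} gives $\|\tilde z\|_\infty\lesssim1$ there, which proves \eqref{one}.

Now let $T^*<\infty$. Then $\|z\|_\infty$ is unbounded on $[t_0,T^*)$, as recalled in the Appendix. So \eqref{one} forces
\[
\int_{t_0}^{T^*}\min\{K,K^{-\delta}A_p^{p(1+\delta)}\}\,dt>\epsilon_p\qquad\text{for all }K\ge K_0.
\]
We integrate this against $dK/K$ over $[K_0,K_1]$ and use
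\[
\int_0^{K_1}\min\{K,K^{-\delta}\alpha^{1+\delta}\}\frac{dK}K\le\Big(1+\frac1\delta\Big)\min\{K_1,\alpha\}\qquad(\alpha\ge0).
\]
Letting $K_1\to\infty$ gives \eqref{crit}.

Finally, if $A_p^p\le M(T^*-t)^{-1}$, the integral in \eqref{one} is at most $\delta^{-1}M^{1+\delta}(K(T^*-T))^{-\delta}$. This equals $\epsilon_p$ when
\[
K=(\delta\epsilon_p)^{-\frac1\delta}M^{1+\frac1\delta}(T^*-T)^{-1},
\]
and this $K$ exceeds $K_0$ when $T$ is near $T^*$. Thus \eqref{one} gives \eqref{typeI}. \qed

\section{Appendix}

\subsection{Local theory}
With $\mathbb P$ the Leray projector, \eqref{els} has the mild form
\begin{equation}\label{duh}
z_\pm(t)=e^{(t-t_1)\Delta}z_\pm(t_1)-\int_{t_1}^te^{(t-t')\Delta}\mathbb P\dv(z_\pm\otimes z_\mp)\,dt',
\end{equation}
and $e^{t\Delta}\mathbb P\dv$ has norm $\lesssim t^{-1/2}$ on $L^\infty$. The Fujita-Kato theory (\cite{FK}, \cite[Chapter 5]{BCD}) uses only this form of the nonlinearity. For data in $\dot H^{1/2}$ it gives a unique maximal solution in the class of Theorem \ref{main}. This solution belongs to $C^1((0,T^*);\dot H^k)$ for all $k\ge\frac12$, and $T^*<\infty$ implies $\int_{t_0}^{T^*}\|\nabla z\|_2^4dt=\infty$. Because $\frac d{dt}\|\nabla z\|_2^2\lesssim\|z\|_\infty^2\|\nabla z\|_2^2$, the norm $\|z\|_\infty$ is then unbounded on $[t_0,T^*)$.

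We also used that \eqref{H0} and $\sup_{[0,T]}\|z\|_\infty\le B$, $B\ge2$, imply
\begin{equation}\label{smooth}
\sup_{[0,T]}\|z\|_{W^{2,\infty}}\lesssim B^3.
\end{equation}
Indeed, let $M_k\triangleq\sup_{[0,T]}\|\nabla^kz\|_\infty<\infty$. Taking $t_1=\max\{0,t-\theta\}$ in \eqref{duh} gives
\[
M_1\lesssim1+\theta^{-\frac12}B+\theta^{\frac12}BM_1,\qquad M_2\lesssim1+\theta^{-1}B+\theta^{\frac12}(BM_2+M_1^2).
\]
It remains to let $\theta$ be a small multiple of $B^{-2}$.

\subsection{Additional estimates}

\begin{proof}[Proof of Lemma \ref{BGl}]
Let $R\ge1$, and let $\bar g(x_3)$ be the mean of $g(\cdot,x_3)$ over the disc $D_R$ centered at $(x_1,x_2)$. Then $\|\bar g\|_{L^9(\R)}\le BR^{-2/9}$ and $\|\bar g\|_{W^{2,\infty}}\le B$. By interpolation, $|\bar g|+|\bar g'|\lesssim BR^{-c}$ for a numerical $c\in(0,1)$. Also $|\partial_3^kg(x)-(\partial_3^kg)_{D_{1/R}}|\lesssim B/R$. We apply \eqref{poin} with $r=1/R$ and $R=(CB/\epsilon)^{1/c}$.
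\end{proof}

\begin{proof}[Proof of Lemma \ref{rig}]
We use an iteration on level sets in the manner of De Giorgi. The hypotheses are invariant under rotations, so it suffices to bound the mean of $(v^1)_+$. We may assume $m>0$. With a large constant $C_4\ge1$, let
\[
\beta\triangleq\rho f+C_4\rho^{-2}m,\qquad\mu_j\triangleq|\{v^1>k+j\beta\}|\quad(j\ge1).
\]
Then $f/\beta\le\rho^{-1}$, $m/\beta\le\rho^2/C_4$ and $\mu_j\le\mu_1\le R^2m^2/\beta^2$. We claim that $\mu_{j+1}\le\mu_j/2$. This gives $\mu_j\le2^{1-j}R^2$, and hence the desired bound
\[
((v^1)_+)_D\le k+\beta+\beta\sum_{j\ge1}\min\{1,\mu_j/|D|\}\le k+C\beta\log(2R/r).
\]

To prove the claim, fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Let $\Psi(\cdot)\triangleq\zeta((\cdot-k-j\beta)/\beta)^4$, so that
\[
\beta|\Psi'|+\beta^2|\Psi''|\lesssim\Psi^{1/2},\qquad\beta^3|\Psi'''|\lesssim1.
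\]
Below, $\Psi$ and its derivatives are evaluated at $v^1$. The function $\Lambda(x_1)\triangleq\int\Psi\,dx_2$ is smooth and compactly supported, and $\|\Lambda\|_1\le\mu_j$. We have
\[
\Lambda'=\int\Psi'(\dv v-\partial_2v^2)\,dx_2,\qquad\partial_1\int\Psi'\partial_2v^2\,dx_2=\int\Psi''\det\nabla v\,dx_2,
\]
the second identity by integration by parts in $x_2$. Therefore $\Lambda''=e'-g$, where
\[
e\triangleq\int(\Psi'\dv v-\Psi''H^1)\,dx_2,\qquad g\triangleq\int\big(\Psi''(J_0+J_1)-\Psi'''\nabla v^1\cdot H\big)\,dx_2.
\]
By the Cauchy-Schwarz inequality and the hypotheses,
\begin{gather*}
\|e\|_2^2\lesssim\|\Lambda\|_\infty\Big(\frac{m^2}{\beta^2}+\frac{m^4}{\beta^4}\Big)\lesssim\frac{\rho^2}{C_4^2}\|\Lambda\|_\infty,\\
\|g\|_1\lesssim\frac{f^2\mu_1}{\beta^2R^2}+\frac{m^2}{\beta^2}+\frac{fm^2}{\beta^3}\lesssim\frac{\rho^2}{C_4^2}.
\end{gather*}
Testing $\Lambda''=e'-g$ with $\Lambda$ gives $\|\Lambda'\|_2^2\lesssim\rho^2C_4^{-2}\|\Lambda\|_\infty$. Since $\|\Lambda\|_\infty^3\lesssim\|\Lambda\|_1\|\Lambda'\|_2^2$, we find
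\[
\|\Lambda\|_\infty^2\lesssim\rho^2C_4^{-2}\mu_j.
\]

If the line $\{x_1\}\times\R$ meets $\{v^1>k+(j+1)\beta\}$, then $\Psi$ takes both values $0$ and $1$ on it. Thus
\[
1\le\Big(\int|\Psi'\partial_2v^1|\,dx_2\Big)^2\lesssim\beta^{-2}\|\Lambda\|_\infty\int|\partial_2v^1|^2dx_2.
\]
The set of such $x_1$ therefore has measure $\lesssim\rho^{-2}\|\Lambda\|_\infty$. On each such line the intersection has length at most $\|\Lambda\|_\infty$. Hence $\mu_{j+1}\lesssim\rho^{-2}\|\Lambda\|^2_\infty\lesssim C_4^{-2}\mu_j$, and the claim follows for $C_4$ large.
\end{proof}

\end{document}
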